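\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem*{quoted}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\alg}{\mathrm{alg}}

\title[Griffiths groups of hypersurfaces]{On the Griffiths groups of hypersurfaces\\ below the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
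\subjclass[2020]{14C25, 14C30, 14J70, 14D07}

\begin{document}

\begin{abstract}
For all $k\ge 1$ and $n\ge 2k+2$ we construct smooth complex hypersurfaces of dimension $n$ whose Griffiths group of $k$--cycles has infinite rank. The Abel--Jacobi map is zero on these groups. The main tool is a connectivity theorem for the family of hypersurfaces with a prescribed hyperplane section.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth complex projective variety of dimension $n$, and let $CH_k(Y)$ be its Chow group of $k$--dimensional cycles. Throughout, cycles and cohomology have rational coefficients unless we say otherwise. A cycle which is algebraically equivalent to zero is homologous to zero, and the failure of the converse is measured by the Griffiths group
\[
G_k(Y)=CH_k(Y)_{\hom}/CH_k(Y)_{\alg}.
\]
This is a $\Q$--vector space of at most countable dimension, which vanishes for points and for divisors. We are interested in the case of a hypersurface $Y\subset\PP^{n+1}$. The conjectures of Bloch and Beilinson then predict that $G_k(Y)=0$ for $k\ge n/2$, and one may ask for which of the remaining pairs $(n,k)$, those with $1\le k<n/2$, the group $G_k(Y)$ can have infinite dimension.

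Griffiths \cite{Gri} found the first non--zero classes on the very general quintic threefold, and Clemens \cite{Cl} proved that there $G_1$ is infinite dimensional. Voisin gave an infinitesimal proof of this theorem \cite{V92}, and later extended it to very general non--rigid Calabi--Yau threefolds \cite{V00}. Her method was applied by Albano and Collino \cite{AC} to $3$--cycles on the cubic sevenfold, and by Favero, Iliev and Katzarkov \cite{FIK} to two families of Fano fivefolds. In all these cases $n=2k+1$, and the cycles are told apart by the Abel--Jacobi map.

When $n\ge 2k+2$ a hypersurface has $H_{2k+1}(Y)=0$, so this tool is not available. Nori's connectivity theorem \cite{No} detects cycles which the Abel--Jacobi map does not see, and in \cite{AC} it is used to produce infinitely many independent ones. But the varieties obtained in this way are sections of high degree of a variety which already carries interesting cycles, and that variety cannot be a projective space. Less is known for hypersurfaces. Paranjape \cite{Pa} found non--trivial cycles on the general one of degree $2n-1$. In the other direction, Hu and Wu \cite{HW} and Tian and Xu \cite{TX} have recently proved that the Griffiths group of $1$--cycles of a rationally connected variety vanishes, even integrally; this covers the degrees $d\le n+1$. To our knowledge, no smooth hypersurface with $n\ge2k+2$ and $G_k$ of infinite dimension has been known. We show that there are examples for every such pair.

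\begin{mainthm}\label{thm1}
Let $k\ge1$ and $n\ge 2k+2$, and let $d$ be an integer with $k(d+1)>2n$. Assume that $d$ is divisible by $5$, or that $k\ge3$ and $d$ is divisible by $3$. Then there is a smooth hypersurface $Y\subset\PP^{n+1}$ of degree $d$ such that $G_k(Y)$ has infinite dimension.
\end{mainthm}

The equations are simple. For instance, $G_1$ is infinite dimensional for the fourfold
\[
g(x_0^2,\dots,x_4^2)+x_5\,v(x_0,\dots,x_5)=0,
\]
where $g$ and $v$ are very general forms of degrees $5$ and $9$. For $1$--cycles the inequality reads $d\ge 2n$, which is within a factor two of the necessary condition $d\ge n+2$. For larger $k$ we also get Fano examples, such as quintic eightfolds with $G_3$ of infinite dimension. Our hypersurfaces are special, as Nori's conjectures require them to be in large degree, and we prove nothing about the very general hypersurface.

The cycles come from a linear section. For a smooth hypersurface $W$ of dimension $2k+1$, let $J(W)$ be the intermediate Jacobian of $H^{2k+1}(W)$. Let $J_{\alg}(W)$ be the subtorus defined by the largest Hodge substructure of type $(k+1,k)+(k,k+1)$. The Abel--Jacobi map sends algebraically trivial cycles to $J_{\alg}(W)$, and so induces
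\[
\tau_W\colon G_k(W)\longrightarrow \bigl(J(W)/J_{\alg}(W)\bigr)\otimes\Q .
\]

\begin{mainthm}\label{thm2}
Let $W\subset\PP^{2k+2}$ be any smooth hypersurface of degree $d$, with $k\ge1$. Let $n\ge2k+2$ satisfy $k(d+1)>2n$, and let $Y\subset\PP^{n+1}$ be very general among the hypersurfaces of degree $d$ with $Y\cap\PP^{2k+2}=W$. Then the kernel of the push--forward $G_k(W)\to G_k(Y)$ is contained in $\ker\tau_W$.
\end{mainthm}

In Nori's theorem cycles are restricted to a moving subvariety; here they are pushed into a moving ambient variety. We follow Nori in deducing the statement on cycles from a connectivity theorem which is stable under smooth base change (\S3). The connectivity theorem we need (\S2) is not covered by \cite{No}, by the effective versions in \cite{Pa} and \cite{V02}, or by the version for open varieties in \cite{AS}. Indeed our linear system has the base locus $W$, which is a divisor in $Y$ and has the same degree as $Y$. Every first order variation of the equation is divisible by the equation of a fixed hyperplane, so the usual Koszul vanishing theorems do not apply. We remove this common factor by enlarging the logarithmic de Rham complex.

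We end this introduction by deducing Theorem \ref{thm1} from Theorem \ref{thm2}. The only existence results we use are the following.

\begin{quoted}[Clemens \cite{Cl}, see also \cite{V92}; Albano--Collino \cite{AC}]
Let $X$ be a very general quintic threefold or a very general cubic sevenfold. Then $J_{\alg}(X)=0$, and the image of the Abel--Jacobi map in $J(X)\otimes\Q$ has infinite dimension.
\end{quoted}

In \S4 we pass from these two varieties, by cones and coverings, to a smooth hypersurface $W$ of dimension $2k+1$ and degree $d$ with $\im\tau_W$ of infinite dimension, for all $k$ and $d$ as in Theorem \ref{thm1} (Proposition \ref{prop:middle}). This is the only place where the divisibility of $d$ is needed. Choose $Y$ as in Theorem \ref{thm2}. Then the image of $G_k(W)$ in $G_k(Y)$ maps onto $\im\tau_W$, and Theorem \ref{thm1} follows.

\section{Hypersurfaces with a fixed hyperplane section}

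In this section $n$, $k$, $d$ are integers with $1\le k\le n$ and $k(d+1)>2n$. We put $\delta=d-1$, so that the inequality becomes
\begin{equation}\label{eq:bound}
k\delta\ge 2(n-k)+1 .
\end{equation}
Let $P=\PP^{n+1}$, with coordinates $x_0,\dots,x_{n+1}$. We write $u=x_{n+1}$ and $H=\{u=0\}$. Let $V=H^0(P,\cO(\delta))$, and define the vector bundle $M$ by
\[
0\longrightarrow M\longrightarrow V\otimes\cO\longrightarrow\cO(\delta)\longrightarrow0 .
\]
We need the following form of Green's Koszul vanishing theorem (compare \cite{Gre}).

\begin{lemma}\label{lem:koszul}
Let $j\ge1$, $c\ge -n-1$ and $0\le s\le c+(j-1)\delta+j$. Then $H^j(P,\Lambda^sM(c))=0$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. The defining sequence shows that $M$ is $1$--regular in the sense of Castelnuovo and Mumford. Hence $\Lambda^sM$ is $s$--regular \cite[\S1.8]{La}, which gives the case $j=1$. For $j\ge2$ and $s\ge1$, use
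\[
0\to\Lambda^sM(c)\to\Lambda^sV\otimes\cO(c)\to\Lambda^{s-1}M(c+\delta)\to0 .
\]
We have $H^j(\cO(c))=0$, and $H^{j-1}(\Lambda^{s-1}M(c+\delta))=0$ by induction on $j$.
\end{proof}

Fix a form $f(x_0,\dots,x_n)$ of degree $d$ which defines a smooth hypersurface $W\subset H$. The hypersurfaces of degree $d$ which cut $W$ on $H$ have equations
\[
F=f+uv,\qquad v=\sum_{|\alpha|=\delta}c_\alpha x^\alpha\in V .
\]
Let $V^\circ\subset V$ be the open set where they are smooth. Let $T$ be a smooth quasi--projective variety with a smooth morphism $T\to V^\circ$. We denote by $\cY_T\subset P\times T$ the induced family, and we put
\[
\cW_T=\cY_T\cap(H\times T),\qquad \cU_T=\cY_T\setminus\cW_T\subset\Aff^{n+1}\times T .
\]
All projections to $T$ are called $\pi$. Our aim is to compare the cohomology of $\cU_T$ with that of $T$. Differential forms are algebraic, and their hypercohomology is taken in the Zariski topology.

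We view $P\times T$ as the quotient of $(\Aff^{n+2}\setminus0)\times T$ by $\mathbb G_m$. Consider the sheaf on $P\times T$ of $\mathbb G_m$--invariant forms on this cone with arbitrary poles along $u=0$. Let $\cA^\bullet$ be its subalgebra generated by $\cO_{P\times T}$, by $\pi^*\Omega^1_T$ and by the forms
\[
e_a=\frac{dx_a}{u},\qquad a=0,\dots,n+1 .
\]
Thus $\cA^1=\cO^{\oplus(n+2)}\oplus\pi^*\Omega^1_T$ and $\cA^l=\Lambda^l\cA^1$. Let $\cB^\bullet$ be the image of $\cA^\bullet$ in the analogous sheaf of forms on the cone over $\cY_T$. The reason for these definitions is the formula
\begin{equation}\label{eq:theta}
\theta:=\frac{dF}{u}=\sum_a\frac{\partial F}{\partial x_a}\,e_a+\sum_{|\alpha|=\delta}x^\alpha\,dc_\alpha ,
\end{equation}
which holds because $f$ is constant on $T$. It shows that $\theta$ is a section of $\cA^1(\delta)$. Since $T\to V$ is smooth, the $dc_\alpha$ are linearly independent at every point of $T$. Hence $\theta$ vanishes nowhere, not even along $H$, and
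\[
\cG=\operatorname{coker}\bigl(\theta\colon\cO(-\delta)\to\cA^1\bigr)
\]
is a vector bundle on $P\times T$.

\begin{lemma}\label{lem:complex}
With these notations:
\begin{enumerate}
\item $\cA^\bullet$ and $\cB^\bullet$ are stable under the exterior derivative;
\item $\cB^l=\Lambda^l\cG|_{\cY_T}$;
\item pull--back to the cone maps $\Omega^\bullet_{\cY_T}(\log\cW_T)$ into $\cB^\bullet$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $de_a=-e_{n+1}\wedge e_a$. If $g$ is a local section of $\cO_{P\times T}$, then
\[
dg=\sum_a u\frac{\partial g}{\partial x_a}\,e_a+d_Tg ,
\]
and the coefficients $u\,\partial g/\partial x_a$ are regular and homogeneous of degree zero. So $\cA^\bullet$ is stable, and hence so is its image $\cB^\bullet$.

(2) The surjection $\cA^l\to\cB^l$ factors through $\Lambda^l\cG|_{\cY_T}$. The induced map is an isomorphism over $\cU_T$, where $\cA^l$ consists of all invariant forms and $\theta$ generates the conormal bundle of the cone. Its kernel is therefore a torsion subsheaf of a vector bundle on the smooth variety $\cY_T$, and so it is zero.

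(3) Away from $\cW_T$ this follows from (1). Near a point of $\cW_T$ where $x_a\ne0$, the logarithmic forms are generated by the differentials of regular functions and by $d\log(u/x_a)=e_{n+1}-(u/x_a)e_a$.
\end{proof}

\begin{lemma}\label{lem:surj}
Let $0\le i\le 2(n-k)$ and $r=\lceil i/2\rceil$. Then the map
$\HH^i(P\times T,\cA^{\ge r})\to\HH^i(\cY_T,\cB^{\ge r})$ is surjective.
\end{lemma}

\begin{proof}
Let $\cK^\bullet$ be the kernel of $\cA^\bullet\to\cB^\bullet$. We show that $\HH^{i+1}(\cK^{\ge r})=0$. By the hypercohomology and Leray spectral sequences, it is enough to prove that
\begin{equation}\label{eq:range}
R^q\pi_*\cK^l=0\qquad\text{for } l\ge r,\quad q+l\le i+1 .
\end{equation}
The map $\cA^l\to\cB^l$ is the composite of the surjections $\cA^l\to\Lambda^l\cG\to\Lambda^l\cG|_{\cY_T}$. This gives an exact sequence of vector bundles
\[
0\to\Lambda^{l-1}\cG(-\delta)\to\cK^l\to\Lambda^l\cG(-d)\to0 .
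\]
By cohomology and base change, it suffices to show that the two outer terms have no $H^q$ on any fibre $P\times\{t\}$.

On such a fibre, $\cG^\vee$ is the kernel of a map from a trivial bundle to $\cO(\delta)$, and by \eqref{eq:theta} this map is surjective on global sections. So $\cG^\vee$ is the direct sum of $M$ and a trivial bundle. Put $j=n+1-q$. By Serre duality we need
\begin{align*}
H^j(\Lambda^sM(\delta-n-2))&=0\quad\text{for } s\le l-1,\\
H^j(\Lambda^sM(d-n-2))&=0\quad\text{for } s\le l .
\end{align*}
By Lemma \ref{lem:koszul}, both hold if $j\ge1$ and $l\le jd-n-1$.

In the range \eqref{eq:range} we have $q\le\lfloor i/2\rfloor+1\le n-k+1$, so $j\ge k\ge1$. Moreover, by \eqref{eq:bound},
\[
l\le i+1-q\le 2(n-k)-n+j\le (j\delta-1)-n+j=jd-n-1 . \qedhere
\]
\end{proof}

We can now prove the connectivity theorem. The use of weights at the end of the proof is taken from \cite{No}.

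\begin{proposition}\label{prop:conn}
The map $\pi^*\colon H^i(T)\to H^i(\cU_T)$ is injective for all $i$, and bijective for $i\le2(n-k)$.
\end{proposition}

\begin{proof}
Let $\iota\colon\cW_T\to\cY_T$ be the inclusion and $h$ the hyperplane class. Since $W$ has dimension $n-1$ and $\cW_T=W\times T$, we have $\iota^*h^n=0$. If $\beta\in H^i(T)$ vanishes on $\cU_T$, then $\pi^*\beta=\iota_*\omega$ on $\cY_T$ for some $\omega$. Therefore
\[
d\cdot\beta=\pi_*(h^n\cdot\pi^*\beta)=\pi_*\iota_*(\iota^*h^n\cdot\omega)=0 .
\]
This proves injectivity.

Now let $i\le2(n-k)$ and $r=\lceil i/2\rceil$. Choose a smooth compactification of $\cY_T$ in which the complement of $\cU_T$ is a divisor with normal crossings. By the definition of the Hodge filtration \cite{De}, a class in $F^rH^i(\cU_T,\C)$ comes from the logarithmic forms of degree $\ge r$ on this compactification. Restricting to $\cY_T$, we see that it comes from $\HH^i(\Omega^{\ge r}_{\cY_T}(\log\cW_T))$.

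Restriction of forms from the cone to the slice $u=1$ gives the horizontal arrows of a commutative diagram
\[
\begin{array}{ccc}
\HH^i(P\times T,\cA^{\ge r})&\longrightarrow&H^i(\Aff^{n+1}\times T,\C)\\
\downarrow&&\downarrow\\
\HH^i(\cY_T,\cB^{\ge r})&\longrightarrow&H^i(\cU_T,\C).
\end{array}
\]
Pulling a form back to the cone and restricting it to the slice amounts to restricting it to $\cU_T$. So, by Lemma \ref{lem:complex}(3), the image of the bottom arrow contains $F^rH^i(\cU_T,\C)$. The left arrow is surjective by Lemma \ref{lem:surj}. Hence
\[
F^rH^i(\cU_T,\C)\subset\pi^*H^i(T,\C).
\]

The cokernel of $\pi^*$ is thus a mixed Hodge structure with $F^r=0$. Its weights are $\ge i$, because $\cU_T$ is smooth. A non--zero pure Hodge structure of weight $\ge i$ has $F^r\neq0$ by Hodge symmetry. So the cokernel is zero.
\end{proof}

For $n=2$ and $k=1$ our hypothesis is $d\ge4$. The lines on a cubic surface show that it cannot be weakened in this case.

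We shall raise the dimension one step at a time, so we must also allow $W$ to move. Let $B$ be a smooth variety which parametrizes forms $f_b(x_0,\dots,x_n)$ of degree $d$ defining smooth hypersurfaces. Let $T\to B\times V$ be a smooth morphism, with $T$ irreducible and quasi--projective, over which the hypersurfaces $f_b+uv=0$ are smooth. Define $\cY_T$, $\cW_T$, $\cU_T$ and $\iota$ as before.

\begin{proposition}\label{prop:split}
In this situation, for $i\le2(n-k)$ the map
\[
(\pi^*,\iota_*)\colon H^i(T)\oplus H^{i-2}(\cW_T)(-1)\longrightarrow H^i(\cY_T)
\]
is an isomorphism of mixed Hodge structures.
\end{proposition}

\begin{proof}
Put $m=2(n-k)$. Complete the trace map of the smooth morphism $\pi\colon\cU_T\to T$ to a distinguished triangle
\[
\cN\longrightarrow R\pi_!\Q[2n]\longrightarrow\Q_T\longrightarrow\cN[1]
\]
of constructible complexes on $T$. On $H^j_c$, the trace induces the transpose of $\pi^*$ in degree $2\dim T-j$. So the condition
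\begin{equation}\label{eq:compact}
H^j_c(T,\cN)=0\quad\text{for all } j\ge2\dim T-m
\end{equation}
says exactly that $H^i(T)\to H^i(\cU_T)$ is bijective for $i\le m$ and injective for $i=m+1$.

Let $\rho\colon T\to B$ be the projection. Each fibre $T_b$ is smooth over $V$, and the trace commutes with base change. By Proposition \ref{prop:conn}, condition \eqref{eq:compact} holds on every non--empty $T_b$. This means that
\[
R^j\rho_!\cN=0\quad\text{for } j\ge 2(\dim T-\dim B)-m .
\]
Compactly supported cohomology of sheaves on $B$ vanishes above degree $2\dim B$, so the Leray spectral sequence gives \eqref{eq:compact} on $T$.

Thus $H^i(T)\cong H^i(\cU_T)$ for $i\le m$. Classes from $T$ extend to $\cY_T$, so the residue maps vanish in these degrees. The Gysin sequence becomes
\[
0\to H^{i-2}(\cW_T)(-1)\to H^i(\cY_T)\to H^i(\cU_T)\to0\qquad(i\le m),
\]
and $\pi^*$ splits it.
\end{proof}

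\section{Cycles on a linear section}

We first recall what we need about Deligne--Beilinson cohomology (see \cite{EV} and \cite{Ja}). For a smooth quasi--projective variety $Z$, write $D^p(Z)=H^{2p}_{\mathcal D}(Z,\Q(p))$. There is an exact sequence
\begin{equation}\label{eq:deligne}
0\to\frac{H^{2p-1}(Z,\C)}{F^p+H^{2p-1}(Z,\Q(p))}\to D^p(Z)\to H^{2p}(Z,\Q(p))\cap F^p\to0 .
\end{equation}
The groups $D^p$ have pull--backs, products and push--forwards under projective morphisms. Pull--backs and push--forwards are compatible with \eqref{eq:deligne} and with the cycle class $\cl\colon CH^p(Z)\to D^p(Z)$, and they commute in transversal cartesian squares.

If $Z$ is projective, the left term of \eqref{eq:deligne} is the intermediate Jacobian tensored with $\Q$, and $\cl$ is the Abel--Jacobi map on cycles homologous to zero. In this case a class $\gamma\in D^p(Z)$ multiplies the elements of an intermediate Jacobian by cup--product with its underlying Hodge class $[\gamma]$.

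\begin{lemma}\label{lem:deligne}
In the situation of Proposition \ref{prop:split}, let $p=n-k$. Then
\[
(\pi^*,\iota_*)\colon D^p(T)\oplus D^{p-1}(\cW_T)\longrightarrow D^p(\cY_T)
\]
is bijective.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:split} in degrees $2p-1$ and $2p$, the map is bijective on both outer terms of \eqref{eq:deligne}.
\end{proof}

Let now $W$, $n$, $k$ and $d$ be as in Theorem \ref{thm2}, and fix an equation $f(x_0,\dots,x_{2k+2})$ of $W$. For $2k+1\le\nu\le n$, let $S_\nu$ be the variety of forms of degree $d$ in $x_0,\dots,x_{\nu+1}$ which restrict to $f$ and which define a smooth hypersurface in each member of the coordinate flag
\[
\PP^{2k+2}\subset\PP^{2k+3}\subset\dots\subset\PP^{\nu+1}.
\]
It is an open subset of an affine space, and it contains $f+x_{2k+3}^d+\dots+x_{\nu+1}^d$. Let $\cY^\nu\to S_\nu$ be the universal hypersurface. Thus $S_{2k+1}$ is a point and $\cY^{2k+1}=W$.

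For $\nu\ge2k+2$, the variety $S_\nu$ is open in $S_{\nu-1}\times H^0(\PP^{\nu+1},\cO(d-1))$, and $k(d+1)>2\nu$. So for every smooth morphism $T\to S_n$, with $T$ irreducible and quasi--projective, Lemma \ref{lem:deligne} applies to each of the inclusions $\cY^{\nu-1}_T\subset\cY^\nu_T$, with $B=S_{\nu-1}$.

For $\xi\in CH_k(W)$ we denote by $\xi^\nu_T\in CH^{\nu-k}(\cY^\nu_T)$ the push--forward of $\xi\times T$. The next statement excludes algebraic equivalence in families.

\begin{proposition}\label{prop:family}
Let $\xi\in CH_k(W)_{\hom}$ and let $T\to S_n$ be as above. Let $\cC\to T$ be a smooth projective family of connected curves with two sections $\sigma$, $\sigma'$. Suppose that
\[
\xi^n_T=\sigma^*\Gamma-\sigma'^*\Gamma
\]
for some $\Gamma\in CH^{n-k}(\cY^n_{\cC})$. Then $\tau_W(\xi)=0$.
\end{proposition}

\begin{proof}
We show by descending induction on $\nu$ that there is a class $\gamma_\nu\in D^{\nu-k}(\cY^\nu_{\cC})$ with\begin{equation}\label{eq:induction}
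\cl(\xi^\nu_T)=\sigma^*\gamma_\nu-\sigma'^*\gamma_\nu .
\end{equation}
For $\nu=n$ take $\gamma_n=\cl(\Gamma)$. Suppose that $\gamma_\nu$ is given, with $\nu\ge2k+2$. The composite $\cC\to T\to S_n$ is smooth, so Lemma \ref{lem:deligne} over the base $\cC$ gives
\[
\gamma_\nu=\pi^*\beta+\iota_*\gamma_{\nu-1},\qquad
\beta\in D^{\nu-k}(\cC),\quad\gamma_{\nu-1}\in D^{\nu-1-k}(\cY^{\nu-1}_{\cC}).
\]
The maps $\cY^\nu_T\to\cY^\nu_{\cC}$ induced by the two sections are transversal to $\cY^{\nu-1}_{\cC}$. So \eqref{eq:induction} becomes
\[
\iota_*\cl(\xi^{\nu-1}_T)=\pi^*(\sigma^*\beta-\sigma'^*\beta)+\iota_*(\sigma^*\gamma_{\nu-1}-\sigma'^*\gamma_{\nu-1}).
\]
The injectivity in Lemma \ref{lem:deligne}, now over the base $T$, gives \eqref{eq:induction} for $\nu-1$.

For $\nu=2k+1$ the family is the product $W\times T$. Choose a point of $T$. Let $C$ be the fibre of $\cC$ over it, and let $c$, $c'$ be the values of the two sections. Let $\gamma\in D^{k+1}(W\times C)$ be the restriction of $\gamma_{2k+1}$. Then
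\[
\cl(\xi)=\gamma|_{W\times c}-\gamma|_{W\times c'}
=\operatorname{pr}_{W*}\bigl(\gamma\cdot\operatorname{pr}_C^*\cl(c-c')\bigr).
\]
The class $\cl(c-c')$ lies in $J(C)\otimes\Q$. So the right side is its image under the map of Jacobians induced by the morphism of Hodge structures
\[
[\gamma]_*\colon H^1(C)\longrightarrow H^{2k+1}(W)(k).
\]
The image of this morphism is of type $(k+1,k)+(k,k+1)$ in $H^{2k+1}(W)$. Hence $\cl(\xi)\in J_{\alg}(W)\otimes\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $K\subset\C$ be a countable algebraically closed field containing the coefficients of $f$. Then $S_n$ is defined over $K$. Let $Y$ correspond to a complex point of $S_n$ which lies on no proper subvariety defined over $K$. This excludes countably many proper subvarieties.

Let $\xi\in CH_k(W)_{\hom}$ be algebraically trivial on $Y$. Every component of the Hilbert scheme of $W$ has a $K$--point. So, without changing the class of $\xi$ in $G_k(W)$, we may assume that $\xi$ is defined over $K$. By \cite[Example 10.3.2]{Fu} there are a smooth connected projective curve $C$, points $c,c'\in C$ and a cycle $\Gamma\in CH^{n-k}(Y\times C)$ such that
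\[
\xi=\Gamma_c-\Gamma_{c'}\quad\text{in } CH_k(Y).
\]

These data and this relation are defined over a finitely generated extension of $K(S_n)$. They therefore spread out over an irreducible affine $K$--variety $T$ which dominates $S_n$. After shrinking $T$, we may assume that $T\to S_n$ is smooth, that the curves form a smooth projective family with connected fibres, and that the relation holds in $CH^{n-k}(\cY^n_T)$. Extending scalars to $\C$, we are in the situation of Proposition \ref{prop:family}. Hence $\tau_W(\xi)=0$.
\end{proof}

\section{Hypersurfaces with infinitely many independent cycles}

It remains to produce the hypersurfaces $W$. Let $X$ and $X'$ be smooth hypersurfaces of dimensions $2k+1$ and $2k'+1$. A correspondence which sends $k$--cycles on $X$ to $k'$--cycles on $X'$ induces a homomorphism $J(X)\to J(X')$. This homomorphism commutes with the Abel--Jacobi maps and sends $J_{\alg}(X)$ into $J_{\alg}(X')$. Suppose that there is a second correspondence, in the opposite direction, such that the composite acts on $H^{2k+1}(X)$ as a non--zero multiple of the identity. Then
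\begin{equation}\label{eq:compare}
\dim\im\tau_{X'}\ge\dim\im\tau_X .
\end{equation}

We apply this to two standard constructions. The first is the cone construction familiar from the inductive structure of Fermat varieties \cite{SK}. In both, $X=\{g=0\}\subset\PP^{2k+2}$ is a smooth hypersurface of degree $e\ge2$.

\begin{lemma}\label{lem:cone}
The smooth hypersurface $X'=\{g(x)+y^e-z^e=0\}\subset\PP^{2k+4}$ satisfies \eqref{eq:compare}.
\end{lemma}

\begin{proof}
For each $e$--th root of unity $\zeta$, the hyperplane $y=\zeta z$ cuts on $X'$ a cone over $X$. Blowing up the vertex, we get a $\PP^1$--bundle $p_\zeta\colon E_\zeta\to X$ with a morphism $q_\zeta\colon E_\zeta\to X'$.

Take $\zeta\ne1$. The cones for $1$ and $\zeta$ meet along $X'\cap\{y=z=0\}=X$, which contains neither vertex. This scheme is smooth of codimension two in $X'$, so the intersection is transversal. It is a section of both $p_1$ and $p_\zeta$. Therefore $(p_{\zeta*}q_\zeta^*)\circ(q_{1*}p_1^*)$ is the identity of $H^{2k+1}(X)$.
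\end{proof}

\begin{lemma}\label{lem:cover}
Let $a\ge1$. After a general linear change of coordinates, the hypersurface
\[
X'=\{g(x_0^a,\dots,x_{2k+2}^a)=0\}\subset\PP^{2k+2}
\]
is smooth of degree $ae$ and satisfies \eqref{eq:compare}.
\end{lemma}

\begin{proof}
By Bertini's theorem we may assume that $X$ is transversal to all the coordinate subspaces. Let $\varphi\colon X'\to X$ be the map which raises the coordinates to the $a$--th power. If $x\in X'$, transversality gives an index $i$ with $x_i\ne0$ and $(\partial g/\partial x_i)(\varphi(x))\ne0$. The $i$--th partial derivative of the equation of $X'$ is then non--zero at $x$, so $X'$ is smooth. Finally $\varphi$ is finite and surjective, and $\varphi_*\varphi^*$ is multiplication by its degree.
\end{proof}

\begin{proposition}\label{prop:middle}
Assume that $k\ge1$ and $d$ is a positive multiple of $5$, or that $k\ge3$ and $d$ is a positive multiple of $3$. Then there is a smooth hypersurface $W\subset\PP^{2k+2}$ of degree $d$ such that $\im\tau_W$ has infinite dimension.
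\end{proposition}

\begin{proof}
In the first case start from a very general quintic threefold, apply Lemma \ref{lem:cone} $k-1$ times, and then apply Lemma \ref{lem:cover} with $a=d/5$. In the second case start from a very general cubic sevenfold, apply Lemma \ref{lem:cone} $k-3$ times, and take $a=d/3$. The conclusion follows from \eqref{eq:compare} and the theorem of Clemens and Albano--Collino quoted in the introduction.
\end{proof}

As explained there, this completes the proof of Theorem \ref{thm1}. Proposition \ref{prop:middle} itself covers the case $n=2k+1$. So for every pair $(n,k)$ with $1\le k<n/2$ there are smooth hypersurfaces of dimension $n$, in infinitely many degrees, whose Griffiths group of $k$--cycles has infinite rank.

\begin{thebibliography}{99}

\bibitem{AC} A. Albano, A. Collino, \emph{On the Griffiths group of the cubic sevenfold}, Math. Ann. \textbf{299} (1994), 715--726.

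\bibitem{AS} M. Asakura, S. Saito, \emph{Generalized Jacobian rings for open complete intersections}, Math. Nachr. \textbf{279} (2006), 5--37.

\bibitem{Cl} H. Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ. Math. I.H.E.S. \textbf{58} (1983), 19--38.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. I.H.E.S. \textbf{40} (1971), 5--57.

\bibitem{EV} H. Esnault, E. Viehweg, \emph{Deligne--Beilinson cohomology}, in: Beilinson's conjectures on special values of $L$--functions, Academic Press, Boston, 1988, 43--91.

\bibitem{FIK} D. Favero, A. Iliev, L. Katzarkov, \emph{On the Griffiths groups of Fano manifolds of Calabi--Yau Hodge type}, arXiv:1212.2608.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer--Verlag, Berlin, 1998.

\bibitem{Gre} M. Green, \emph{Griffiths' infinitesimal invariant and the Abel--Jacobi map}, J. Diff. Geom. \textbf{29} (1989), 545--555.

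\bibitem{Gri} P. A. Griffiths, \emph{On the periods of certain rational integrals. I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem{HW} W. Hu, P. Wu, \emph{One--cycles on rationally connected varieties}, arXiv:2612.01264.

\bibitem{Ja} U. Jannsen, \emph{Deligne homology, Hodge--$\mathcal D$--conjecture, and motives}, in: Beilinson's conjectures on special values of $L$--functions, Academic Press, Boston, 1988, 305--372.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer--Verlag, Berlin, 2004.

\bibitem{No} M. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. \textbf{111} (1993), 349--373.

\bibitem{Pa} K. Paranjape, \emph{Cohomological and cycle--theoretic connectivity}, Ann. of Math. \textbf{139} (1994), 641--660.

\bibitem{SK} T. Shioda, T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979), 97--115.

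\bibitem{TX} Z. Tian, Z. Xu, \emph{Integral Tate conjecture for one--cycles and local--global principle for rationally connected varieties}, arXiv:2612.03876.

\bibitem{V92} C. Voisin, \emph{Une approche infinit\'esimale du th\'eor\`eme de H. Clemens sur les cycles d'une quintique g\'en\'erale de $\PP^4$}, J. Alg. Geom. \textbf{1} (1992), 157--174.

\bibitem{V00} C. Voisin, \emph{The Griffiths group of a general Calabi--Yau threefold is not finitely generated}, Duke Math. J. \textbf{102} (2000), 151--186.

\bibitem{V02} C. Voisin, \emph{Nori's connectivity theorem and higher Chow groups}, J. Inst. Math. Jussieu \textbf{1} (2002), 307--329.

\end{thebibliography}

\end{document}
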